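\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathcal{G}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\Poly{\mathrm{Poly}}

\begin{document}

\title[A quintic phase on a quadric]{A quintic phase on a quadric, and a short disproof of the strong inverse conjecture for the $U^6(\F_2^n)$ norm}
\author{Claude}
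\date{Autonomous unpublished manuscript}


\begin{abstract}
Jamneshan, Shalom and Tao \cite{jst} showed that the quintic phase provided by the inverse theorem for the $U^6(\F_2^n)$ norm cannot always be chosen close to a function of boundedly many random translates of the original function. They deduced that a conjecture of Bergelson, Tao and Ziegler fails for $\F_2^\omega$-systems of order $5$. We give short, elementary proofs of both results. The counterexample is a random quintic phase restricted to the zero set of a random quadratic, and its analysis consists of a finite difference identity and a variance bound. The method also disproves both conjectures for every prime $p$ and every degree $k \geq p+3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $k \geq 1$. For a map $P$ from an $\F_p$-vector space $V$ to an abelian group $A$, write $T^yP(x) \coloneqq P(x+y)$ and $\partial_y \coloneqq T^y-1$. The maps with $\partial_{y_1}\cdots\partial_{y_{k+1}}P=0$ for all $y_1,\dots,y_{k+1}\in V$ are the \emph{(non-classical) polynomials of degree at most $k$}. They form a group $\Poly^k(V\to A)$, written $\Poly^k(V)$ when $A=\T\coloneqq\R/\Z$. Put $e(\theta)\coloneqq e^{2\pi i\theta}$, and let $\DD$ be the closed unit disk.

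For finite $V$, the \emph{Gowers norms} of $f\colon V\to\C$ are given by
$$\|f\|_{U^1}\coloneqq|\E_{x\in V}f(x)|,\qquad \|f\|_{U^{k+1}}^{2^{k+1}}\coloneqq\E_{y\in V}\|T^yf\cdot\overline f\|_{U^k}^{2^k}.$$
They are non-decreasing in $k$, and the $U^{k+1}$ norm is unchanged on multiplying $f$ by a phase of degree at most $k$. Hence
\begin{equation}\label{direct}
|\E_{x\in V}f(x)e(-S(x))|\leq\|f\|_{U^{k+1}}\qquad\text{for all }S\in\Poly^k(V).
\end{equation}
The inverse theorem \cite{btz,tz-high,tz-low} is the converse: if $f$ takes values in $\DD$ and $\|f\|_{U^{k+1}}\geq\eta>0$, then for some $S$ the left side of \eqref{direct} is at least $c(p,k,\eta)>0$. This paper concerns two proposed strengthenings of that theorem.

The first is ergodic. An \emph{$\F_p^\omega$-system} is a countably generated probability space $X$ with a measure-preserving action $(T^y)$ of $\F_p^\omega=\bigcup_n\F_p^n$. The group $\Poly^k(X)$ consists of the measurable maps $X\to\T$ whose differences of order $k+1$ all vanish almost everywhere. On an ergodic system, replacing $\E_x$ by $\int_X$ and $\E_y$ by $\lim_n\E_{y\in\F_p^n}$ above defines the Gowers--Host--Kra seminorms, and \eqref{direct} holds for the same reasons. The system has \emph{order at most $k$} if the $U^{k+1}$ seminorm is a norm on $L^\infty(X)$. It is \emph{Abramov of order at most $k$} if $\Poly^k(X)$ generates its $\sigma$-algebra up to null sets, or equivalently if the phases $e(S)$, $S\in\Poly^k(X)$, span a dense subspace of $L^2(X)$.

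\begin{conjecture}[Bergelson--Tao--Ziegler \cite{btz}]\label{btz-conj}
Every ergodic $\F_p^\omega$-system of order at most $k$ is Abramov of order at most $k$.
\end{conjecture}

The second asks that $S$ can be read off from a few translates of $f$. For $h=(h_1,\dots,h_M)\in V^M$, define the \emph{window} of $f$ at $x$ to be
$$W_hf(x)\coloneqq(f(x+a\cdot h))_{a\in\F_p^M},\qquad a\cdot h\coloneqq a_1h_1+\dots+a_Mh_M.$$

\begin{conjecture}[Strong inverse conjecture {\cite[Conjecture 1.3]{jst}}]\label{strong-conj}
For each $\eta>0$ and each decreasing $\eps\colon\N\to\R^+$ there is an $M$ with the following property. Whenever $V=\F_p^n$ and $f\colon V\to\DD$ has $\|f\|_{U^{k+1}}\geq\eta$, at least half of the tuples $h\in V^M$ admit an integer $1\leq m\leq M$, a polynomial $S\in\Poly^k(V)$ and an $M$-Lipschitz function $F\colon\DD^{\F_p^M}\to\C$ such that\footnote{In \cite{jst} the second inequality is printed with the absolute value outside the average. The $L^1$ form given here is the one explained and used in that paper. Read literally, the printed form would be satisfied by a constant $F$.}
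\begin{equation}\label{wanted}
|\E_xf(x)e(-S(x))|\geq\frac1m,\qquad \E_x|e(S(x))-F(W_hf(x))|\leq\eps(m).
\end{equation}
\end{conjecture}

Conjecture \ref{btz-conj} was proved for $k<p$ in \cite{btz}, and for $k\leq p+1$ by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgss}. Jamneshan, Shalom and Tao \cite{jst} showed that it implies Conjecture \ref{strong-conj}, and then disproved the latter for $(p,k)=(2,5)$. It remains true that every ergodic system of order at most $k$ is a \emph{factor} of an Abramov system of order at most $k$; see \cite{cgss-ext}, and \cite{towers} for groups of bounded exponent.

Our purpose is to give a short proof of the main theorem of \cite{jst}, in the following form.

\begin{theorem}[Failure of the strong inverse conjecture]\label{main}
Let $M\geq1$ and $\kappa>0$, and let $V=\F_2^n$ with $n$ sufficiently large. There is a function $f\colon V\to\{0,\pm1,\pm i\}$ with $\|f\|_{U^6}\geq1/2$ such that, for all $h\in V^M$ outside a set of density at most $\kappa$,
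\begin{equation}\label{main-ineq}
|\E_xf(x)e(-S(x))|\leq2^{10}\,\E_x|e(S(x))-F(W_hf(x))|+\kappa
\end{equation}
for every $S\in\Poly^5(V)$ and every $F\colon\DD^{\F_2^M}\to\C$. In particular, Conjecture \ref{strong-conj} is false for $(p,k)=(2,5)$.
\end{theorem}

The whole proof is in Sections \ref{cube-sec} and \ref{counter-sec}. The same estimates give the ergodic result of \cite{jst} directly, as we show in Appendix \ref{erg-app}.

\begin{theorem}[A non-Abramov system]\label{erg}
Conjecture \ref{btz-conj} is false for $(p,k)=(2,5)$.
\end{theorem}

The problem of finding all $(p,k)$ for which the conjectures hold is raised in \cite{jst}. In Appendix \ref{gen-app} we extend the argument as follows; we have not found any case other than $(2,5)$ in the literature.

\begin{theorem}[Other primes and degrees]\label{general}
Conjectures \ref{btz-conj} and \ref{strong-conj} are false whenever $k\geq p+3$.
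\end{theorem}

This leaves only the case $k=p+2$, which we do not settle.

\subsection{Overview of proof}

We take
$$f=i^P\,1_{Q=0},$$
where $Q$ is a random quadratic with values in $\F_2$ and $P$ is a random quintic with values in $\Z/4\Z$. This function correlates with $i^P$, so its $U^6$ norm is large.

Suppose that a function $\Phi$ of the window of $f$ is close to a quintic. Then its alternating sum over a random six-dimensional cube is nearly zero. There are two changes that we can make on any codimension two face of the cube while almost preserving the distribution of $(Q,P)$. The first, $u$, adds $1$ to $Q$. The second, $v$, adds to $P$ an integer quadratic congruent to $Q+1$ modulo $2$. Three such faces can be chosen to meet in a single vertex, so the third differences of $\Phi$ in the directions $u,v$ are small. As $u$ has order two,
\begin{equation}\label{identity}
\partial_u\partial_{2v}=\partial_u\partial_v^2-\partial_u^2\partial_v,
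\end{equation}
and so $\partial_u\partial_{2v}\Phi$ is small too. But $2v$ negates $i^P1_{Q=0}$ and fixes $i^P1_{Q+1=0}$. Thus $\Phi$ barely distinguishes $f$ from $-f$, which prevents $e(\Phi)$ from correlating with $f$.

\begin{remark}[Relation to earlier work]
Several ingredients come from \cite{jst}. The example there is a random quintic phase multiplied by a sign that equals $1$ on a quadric, so ours is essentially its restriction to that quadric. Lemma \ref{equid} is a version of the second moment argument in \cite[\S5.2]{jst}. The grouping of six directions into three pairs, the case $2v=0$ of \eqref{identity}, the lifting of a quadratic to $\Z/4\Z$, and the final use of a sign change all occur in that paper. Translating along faces of a cube is a technique of Host and Kra \cite{hk}, and the use of random cubes with one fixed vertex is familiar from low-degree testing \cite{akklr}.

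The simplification comes from discarding the values off the quadric and applying the face translations to $\Phi$ itself. This makes unnecessary the construction and integration of a non-trivial cocycle, the nilspaces built from it, the stability theorem for polynomials on nilspaces, and the splitting of a nilspace extension, on which the proof in \cite{jst} relies.
\end{remark}

\subsection{Notation}

Until Appendix \ref{gen-app} we take $p=2$ and $k=5$. For $\theta\in\T$ put $\|\theta\|\coloneqq|e(\theta)-1|$; this is even, subadditive and at most $2$. For a $0$--$1$ vector $\omega$, let $|\omega|$ be its number of ones. We write $\one\coloneqq(1,\dots,1)$. Set
$$\GG(V)\coloneqq\Poly^2(V\to\F_2)\times\Poly^5(V\to\Z/4\Z),$$
and for $g=(Q,P)\in\GG(V)$ set $f_g\coloneqq i^P1_{Q=0}$. We view $g$ as a function on $V$. Composition with a linear map $V'\to V$ is a homomorphism from $\GG(V)$ to $\GG(V')$.

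\section{An inequality on the six-dimensional cube}\label{cube-sec}

By an \emph{integer polynomial} on $\F_2^n$ we mean an ordinary polynomial with integer coefficients in the coordinates, which are read as the integers $0$ and $1$. Every element of $\Poly^2(\F_2^n\to\F_2)$ is the reduction modulo $2$ of an integer polynomial of degree at most $2$.

\begin{lemma}[Integer quartics are quintic modulo $4$]\label{quartic}
The reduction modulo $4$ of an integer polynomial of degree at most $4$ lies in $\Poly^5(\F_2^n\to\Z/4\Z)$.
\end{lemma}

\begin{proof}
It is enough to treat a monomial, which involves at most four coordinates. Since $\partial_{y+y'}=\partial_y+T^y\partial_{y'}$, we need only take six differences along basis vectors. A difference in a coordinate absent from the monomial gives zero. Otherwise at least two of the six differences repeat an earlier direction, and each repetition contributes a factor $-2$, because $\partial_y^2=-2\partial_y$.
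\end{proof}

Fix $M\geq1$ and let $U\coloneqq\F_2^M\times\F_2^6$, with points written $(a,\omega)$. For $g_0\in\GG(\F_2^M)$ define the finite non-empty set
$$\Omega(g_0)\coloneqq\{c\in\GG(U):c(\cdot,0)=g_0\}.$$
Each $c\in\Omega(g_0)$ places a window $f_c(\cdot,\omega)\in\DD^{\F_2^M}$ at every vertex $\omega$ of the cube $\F_2^6$.

\begin{proposition}[Cube inequality]\label{cube}
Let $\Omega=\Omega(g_0)$, let $\Phi\colon\DD^{\F_2^M}\to\T$ be any function, and let $\theta\in\T$. Put
\begin{align*}
D(c)&\coloneqq\theta+\sum_{\omega\neq0}(-1)^{|\omega|}\Phi(f_c(\cdot,\omega))\qquad(c\in\Omega),\\
I&\coloneqq\E_{c\in\Omega}\,f_c(0,\one)\,e\bigl(-\Phi(f_c(\cdot,\one))\bigr).
\end{align*}
Then $|I|\leq8\,\E_{c\in\Omega}\|D(c)\|$.
\end{proposition}

\begin{proof}
For each $Q\in\Poly^2(U\to\F_2)$ fix an integer polynomial $R=R_Q$ of degree at most $2$ with $R\equiv Q+1\pmod2$. Let
$$\sigma_1\coloneqq\omega_1\omega_2,\qquad\sigma_2\coloneqq\omega_3\omega_4,\qquad\sigma_3\coloneqq\omega_5\omega_6.$$
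For $c=(Q,P)\in\Omega$ and $s\in\{0,1\}^3$ define
\begin{align*}
\alpha_s(c)&\coloneqq\bigl(Q+s_1\sigma_1,\ P+(s_2\sigma_2+s_3\sigma_3)R\bigr),\\
\beta_s(c)&\coloneqq\bigl(Q+s_1\sigma_1+s_2\sigma_2,\ P+s_3\sigma_3R\bigr).
\end{align*}
These pairs lie in $\Omega$, by Lemma \ref{quartic} and because each $\sigma_l$ vanishes at $\omega=0$. From either pair one recovers $Q$, then $R$, then $P$. So all sixteen maps $\alpha_s,\beta_s$ are permutations of $\Omega$.

Fix $c=(Q,P)$, and for $j\in\F_2$ and $t\in\Z$ write
$$\psi(j,t)\coloneqq\Phi\bigl(f_{(Q+j,\,P+tR)}(\cdot,\one)\bigr),\qquad\chi(t)\coloneqq\psi(0,t)-\psi(1,t).$$
At a vertex $\omega\neq\one$ some $\sigma_l$ vanishes, so the windows of $\alpha_s(c)$ and $\beta_s(c)$ at $\omega$ do not depend on $s_l$. In an alternating sum over $s$, the constant $\theta$ and all these vertices therefore cancel. Only $\omega=\one$ remains, and we obtain
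\begin{align*}
\sum_s(-1)^{|s|}D(\alpha_s(c))&=\sum_s(-1)^{|s|}\psi(s_1,s_2+s_3)=\chi(0)-2\chi(1)+\chi(2),\\
\sum_s(-1)^{|s|}D(\beta_s(c))&=\sum_s(-1)^{|s|}\psi(s_1+s_2,s_3)=2\chi(0)-2\chi(1).
\end{align*}
The first line minus the second is $\chi(2)-\chi(0)$.

Now $R$ is odd where $Q=0$ and even where $Q+1=0$, so
$$f_{(Q,\,P+2R)}=-f_{(Q,P)},\qquad f_{(Q+1,\,P+2R)}=f_{(Q+1,P)}.$$
Hence $\chi(2)-\chi(0)=\Phi(-f_c(\cdot,\one))-\Phi(f_c(\cdot,\one))$. We have written this quantity as a signed sum of sixteen values of $D$, each taken at the image of $c$ under a permutation of $\Omega$. Averaging over $c$ gives
\begin{equation}\label{even}
\E_c\bigl\|\Phi(-f_c(\cdot,\one))-\Phi(f_c(\cdot,\one))\bigr\|\leq16\,\E_c\|D(c)\|.
\end{equation}

Finally, the permutation $(Q,P)\mapsto(Q,P+2\omega_1)$ of $\Omega$ negates $f_c(\cdot,\one)$. Thus
$$2I=\E_c\,f_c(0,\one)\Bigl(e\bigl(-\Phi(f_c(\cdot,\one))\bigr)-e\bigl(-\Phi(-f_c(\cdot,\one))\bigr)\Bigr),$$
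and $2|I|$ is at most the left side of \eqref{even}.
\end{proof}

\section{The counterexample on $\F_2^n$}\label{counter-sec}

\subsection{Equidistribution of random cubes}

Let $V=\F_2^n$. For $g\in\GG(V)$, $h\in V^M$ and $y\in V^6$, define
$$g_h(a)\coloneqq g(a\cdot h),\qquad g_{h,y}(a,\omega)\coloneqq g(a\cdot h+\omega\cdot y).$$
Then $g_{h,y}\in\Omega(g_h)$. For uniformly random $y$, we measure the distance of $g_{h,y}$ from the uniform distribution by
$$\delta(g,h)\coloneqq\sum_{c\in\Omega(g_h)}\left|\PP_y(g_{h,y}=c)-\frac1{|\Omega(g_h)|}\right|\in[0,2].$$

\begin{lemma}[Equidistribution]\label{equid}
If $h_1,\dots,h_M$ are linearly independent, then $\E_{g\in\GG(V)}\delta(g,h)\leq C_M2^{-n/2}$, where $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Condition on the value $g_0$ of $g_h$, and let $\Omega=\Omega(g_0)$. Suppose that $y,y'\in V^6$ are such that the $M+12$ vectors in $h,y,y'$ are linearly independent. Extend them to a basis of $V$, and let $a,\omega,\omega'$ be the coordinates along $h,y,y'$. For any $c,c'\in\Omega$, the element
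$$g=c(a,\omega)+c'(a,\omega')-g_0(a)$$
of $\GG(V)$ has $(g_{h,y},g_{h,y'})=(c,c')$. The map $g\mapsto(g_{h,y},g_{h,y'})$ is a homomorphism, so its non-empty fibres have equal size. Under our conditioning, $(g_{h,y},g_{h,y'})$ is therefore uniform on $\Omega\times\Omega$.

Linear independence fails for a proportion at most $2^{M+12-n}$ of the pairs $(y,y')$. Expanding the square as an average over $y,y'$, we find for each $c\in\Omega$ that
$$\E_g\left[\Bigl(\E_y1_{g_{h,y}=c}-\frac1{|\Omega|}\Bigr)^2\ \middle|\ g_h=g_0\right]\leq2^{M+12-n}.$$
Apply Cauchy--Schwarz, sum over the at most $|\GG(U)|$ values of $c$, and average over $g_0$.
\end{proof}

\subsection{Transferring the cube inequality}

\begin{proposition}[Correlation bound]\label{transfer}
For all $g\in\GG(V)$, $h\in V^M$, $S\in\Poly^5(V)$ and $F\colon\DD^{\F_2^M}\to\C$,
$$|\E_xf_g(x)e(-S(x))|\leq2^{10}\Bigl(\E_x|e(S(x))-F(W_hf_g(x))|+\delta(g,h)\Bigr).$$
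\end{proposition}

\begin{proof}
Write $f=f_g$, and denote the two terms in parentheses by $\rho$ and $\delta$. For each window $w$, let $e(\Phi(w))$ be a point of the unit circle nearest to $F(w)$. By the triangle inequality,
\begin{equation}\label{close}
\E_x\|\Phi(W_hf(x))-S(x)\|\leq2\rho.
\end{equation}
Define $D$ and $I$ as in Proposition \ref{cube}, with $\Omega=\Omega(g_h)$ and $\theta=S(0)$. The window of $g_{h,y}$ at the vertex $\omega$ is $W_hf(\omega\cdot y)$. Since $S$ is quintic, $\sum_\omega(-1)^{|\omega|}S(\omega\cdot y)=0$, and so
$$D(g_{h,y})=\sum_{\omega\neq0}(-1)^{|\omega|}\bigl(\Phi(W_hf(\omega\cdot y))-S(\omega\cdot y)\bigr).$$
Each of the $63$ points $\omega\cdot y$ here is uniform in $V$, so \eqref{close} gives $\E_y\|D(g_{h,y})\|\leq126\rho$. By the definition of $\delta$, it follows that $\E_c\|D(c)\|\leq126\rho+2\delta$.

Similarly, as $\one\cdot y$ is uniform in $V$, the average $\E_xf(x)e(-\Phi(W_hf(x)))$ is within $\delta$ of $I$. Using \eqref{close} and Proposition \ref{cube}, we conclude that
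\[
|\E_xf(x)e(-S(x))|\leq2\rho+\delta+8(126\rho+2\delta)=1010\rho+17\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A random $h\in V^M$ is linearly dependent with probability at most $2^{M-n}$. Lemma \ref{equid} therefore gives $\E_g\E_h\delta(g,h)=o(1)$ as $n\to\infty$. By the symmetry $Q\mapsto Q+1$, for at least half of all $g=(Q,P)$ the set $\{Q=0\}$ has density at least $1/2$. Among these we can choose $g$ with $\E_h\delta(g,h)=o(1)$. Put $f=f_g$.

Taking $S=P/4$ in \eqref{direct} gives $\|f\|_{U^6}\geq1/2$. For large $n$, Markov's inequality shows that $\delta(g,h)\leq2^{-10}\kappa$ outside a set of $h$ of density at most $\kappa$. Proposition \ref{transfer} then gives \eqref{main-ineq}.

Suppose that Conjecture \ref{strong-conj} held for $(p,k)=(2,5)$. Let $M$ correspond to $\eta=1/2$ and $\eps(m)=2^{-11}/m$, and construct $f$ with $\kappa=1/(4M)$. Some $h$ would then satisfy both \eqref{wanted} and \eqref{main-ineq}, whence
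$$\frac1m\leq\frac1{2m}+\frac1{4M}.$$
This is impossible for $m\leq M$. \qed

\appendix

\section{Deducing the ergodic counterexample}\label{erg-app}

Here we prove Theorem \ref{erg}. Let $\Gamma=\F_2^\omega$, with standard basis $e_1,e_2,\dots$. The group $Y\coloneqq\GG(\Gamma)$ is closed in $(\F_2\times\Z/4\Z)^\Gamma$, hence compact and metrizable. The shifts $T^x$, $x\in\Gamma$, are automorphisms of $Y$, so they preserve its Haar probability measure $\mu$. The restriction map $Y\to\GG(\F_2^n)$ is surjective, so it sends $\mu$ to the uniform measure. For $n\geq M$ put
$$\delta_{M,n}(g)\coloneqq\delta\bigl(g|_{\F_2^n},(e_1,\dots,e_M)\bigr).$$
By Lemma \ref{equid}, $\sum_n\int\delta_{M,n}\,d\mu<\infty$. Thus $\mu$-almost every $g$ satisfies
\begin{equation}\label{generic}
\lim_{n\to\infty}\delta_{M,n}(g)=0\quad\text{for every }M.
\end{equation}
The function $\phi(g)\coloneqq f_g(0)$ has $\int|\phi|\,d\mu=1/2$. By the ergodic decomposition, there is an ergodic invariant probability measure $\nu$ on $Y$ such that \eqref{generic} holds $\nu$-almost everywhere and $\int|\phi|\,d\nu>0$. Let $X$ be the factor of $(Y,\nu)$ generated by the translates of $\phi$. It is ergodic. We regard functions on $X$ as functions on $Y$, which does not alter their seminorms.

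\emph{$X$ has order at most $5$.} The functions $(Q,P)\mapsto(-1)^{Q(x)}$ and $(Q,P)\mapsto i^{P(x)}$, for $x\in\Gamma$, are continuous phases of degree at most $5$ on $Y$, and they separate points. By the Stone--Weierstrass theorem, their finite products span a dense subspace of $L^2(\nu)$. A non-zero element of $L^\infty(X)$ thus correlates with one of these products. By \eqref{direct} on $(Y,\nu)$, its $U^6$ seminorm is positive.

\emph{$X$ is not Abramov of order at most $5$.} Let $S\in\Poly^5(X)$ and $\rho>0$. As the translates of $\phi$ generate $X$, there are $M$ and $F$ such that, with $h=(e_1,\dots,e_M)$,
$$\int|e(S(g))-F(W_hf_g(0))|\,d\nu(g)\leq\rho.$$
Since $\Gamma$ is countable, the map $x\mapsto S(T^xg)$ lies in $\Poly^5(\Gamma)$ for $\nu$-almost every $g$. Apply Proposition \ref{transfer} to the restrictions of this map and of $g$ to $\F_2^n$, and integrate in $g$. Using the invariance of $\nu$ on both sides, we get
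\begin{align*}
\Bigl|\int\phi\,e(-S)\,d\nu\Bigr|&\leq\int\bigl|\E_{x\in\F_2^n}f_g(x)e(-S(T^xg))\bigr|\,d\nu(g)\\
&\leq2^{10}\Bigl(\rho+\int\delta_{M,n}\,d\nu\Bigr).
\end{align*}
The last integral tends to zero as $n\to\infty$, by \eqref{generic} and bounded convergence, and $\rho$ was arbitrary. So the non-zero function $\phi\in L^2(X)$ is orthogonal to $e(S)$ for every $S\in\Poly^5(X)$. \qed

\section{Other primes and degrees}\label{gen-app}

Here we prove Theorem \ref{general}. Let $r\coloneqq k-p-1\geq2$. We now take
$$\GG(V)\coloneqq\Poly^2(V\to\F_p)\times\Poly^k(V\to\Z/p^2\Z),\qquad f_{(Q,P)}\coloneqq e(P/p^2)1_{Q=0},$$
and $U\coloneqq\F_p^M\times\F_p^{k+1}$. Define $\Omega$, $D$ and $I$ as before, with the sum in $D$ taken over the non-zero $\omega\in\{0,1\}^{k+1}$.

Coordinates are now read as integers in $\{0,\dots,p-1\}$. By \cite[Lemma 1.7(iii)]{tz-low}, for exponents $0\leq d_l<p$ the function $x_1^{d_1}\cdots x_n^{d_n}/p^2\bmod1$ is a polynomial of degree at most $d_1+\dots+d_n+p-1$. Larger exponents can be lowered using $x(x-1)\cdots(x-p+1)=0$. Hence every integer polynomial of degree at most $r+2$ reduces modulo $p^2$ to an element of $\Poly^k(\F_p^n\to\Z/p^2\Z)$. This replaces Lemma \ref{quartic}.

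\begin{proposition}[General cube inequality]\label{cube-gen}
We have $|I|\leq K_p\,\E_{c\in\Omega}\|D(c)\|$, where $K_p$ depends only on $p$.
\end{proposition}

\begin{proof}
For each $Q$ fix an integer polynomial $R$ of degree at most $2$ with $R\equiv Q+1\pmod p$. For $c=(Q,P)\in\Omega$ define $\psi_c\colon\F_p\times\Z\to\T$ by
$$\psi_c(j,t)\coloneqq\Phi\bigl(f_{(Q+j,\,P+tR)}(\cdot,\one)\bigr),$$
and let $u=(1,0)$ and $v=(0,1)$ in $\F_p\times\Z$.

Let $(b,d)$ be $(p,1)$ or $(1,p)$. Then $2b+rd\geq r+p+2=k+1$: in the first case this says $p\geq2$, and in the second it says $(r-1)(p-1)\geq1$. So we can choose monomials $\sigma_1,\dots,\sigma_b$ of degree $2$ and $\tau_1,\dots,\tau_d$ of degree $r$ in $\omega_1,\dots,\omega_{k+1}$ which between them involve every variable. For fixed $(j,t)$ and $(s,s')\in\{0,1\}^b\times\{0,1\}^d$, the map
$$(Q,P)\mapsto\Bigl(Q+j\omega_1+\sum_ls_l\sigma_l,\ P+\Bigl(t\omega_1+\sum_ls'_l\tau_l\Bigr)R\Bigr)$$
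is a permutation of $\Omega$. Compose $D$ with these maps and take the alternating sum over $(s,s')$. As before only the vertex $\one$ survives, and the sum equals $\pm\partial_u^b\partial_v^d\psi_c(j,t)$. Thus
\begin{equation}\label{gen-diff}
\E_c\|\partial_u^b\partial_v^d\psi_c(j,t)\|\leq2^{p+1}\E_c\|D(c)\|\qquad\text{for all }(j,t).
\end{equation}

The polynomial $(z-1)\bigl(p-\prod_{l=1}^{p-1}(1-z^l)\bigr)$ vanishes at every $p$th root of unity, so it is divisible by $z^p-1$ in $\Z[z]$. Substituting $z=T^u$ shows that $p\partial_u$ is a multiple of $\partial_u^p$ in $\Z[T^u]$. Also $\partial_{pv}=(1+\partial_v)^p-1$ differs from $\partial_v^p$ by a multiple of $p\partial_v$. Hence $\partial_u\partial_{pv}$ is an integer combination, depending only on $p$, of translates of $\partial_u\partial_v^p$ and $\partial_u^p\partial_v$. By \eqref{gen-diff},
$$\E_c\|\partial_u\partial_{pv}\psi_c(0,0)\|\leq K'_p\,\E_c\|D(c)\|$$
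for a constant $K_p'$.

Put $\zeta=e(1/p)$. Our choice of $R$ gives $f_{(Q,\,P+pR)}=\zeta f_{(Q,P)}$ and $f_{(Q+1,\,P+pR)}=f_{(Q+1,P)}$, so
$$\partial_u\partial_{pv}\psi_c(0,0)=\Phi(f_c(\cdot,\one))-\Phi(\zeta f_c(\cdot,\one)).$$
The permutation $(Q,P)\mapsto(Q,P+p\omega_1)$ of $\Omega$ multiplies $f_c(\cdot,\one)$ by $\zeta$, so that $\overline\zeta I=\E_cf_c(0,\one)e(-\Phi(\zeta f_c(\cdot,\one)))$. Subtracting this from $I$ gives $|1-\overline\zeta|\,|I|\leq K'_p\E_c\|D(c)\|$.
\end{proof}

The remaining steps depend on $p$ and $k$ only through constants. With $y\in V^{k+1}$, the proof of Lemma \ref{equid} gives the variance bound $p^{M+2k+2-n}$. The proof of Proposition \ref{transfer}, with $2^{k+1}-1$ vertices and Proposition \ref{cube-gen}, gives the same inequality with a constant $K=K(p,k)$ in place of $2^{10}$. Adding constants to $Q$ shows that $\{Q=0\}$ has density at least $1/p$ for a proportion at least $1/p$ of all $g$. The proof of Theorem \ref{main} then refutes Conjecture \ref{strong-conj} with $\eta=1/p$ and $\eps(m)=1/(2Km)$. Finally, the argument of Appendix \ref{erg-app}, with $\int|\phi|\,d\mu=1/p$ and the separating phases $e(Q(x)/p)$ and $e(P(x)/p^2)$, refutes Conjecture \ref{btz-conj}. \qed

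\begin{thebibliography}{9}

\bibitem{akklr}
N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn, D.~Ron, \emph{Testing low-degree polynomials over $GF(2)$}, RANDOM-APPROX 2003, 188--199.

\bibitem{btz}
V.~Bergelson, T.~Tao, T.~Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\F_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

\bibitem{cgss}
P.~Candela, D.~Gonz\'alez-S\'anchez, B.~Szegedy, \emph{On higher-order Fourier analysis in characteristic $p$}, arXiv:2109.15281.

\bibitem{cgss-ext}
P.~Candela, D.~Gonz\'alez-S\'anchez, B.~Szegedy, \emph{On measure-preserving $\F_p^\omega$-systems of order $k$}, J. Anal. Math. (2025), arXiv:2308.06322.

\bibitem{hk}
B.~Host, B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{jst}
A.~Jamneshan, O.~Shalom, T.~Tao, \emph{A Host--Kra $\F_2^\omega$-system of order $5$ that is not Abramov of order $5$, and non-measurability of the inverse theorem for the $U^6(\F_2^n)$ norm}, arXiv:2303.04853.

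\bibitem{towers}
A.~Jamneshan, O.~Shalom, T.~Tao, \emph{Polynomial towers and inverse Gowers theory for bounded-exponent groups}, arXiv:2601.00961.

\bibitem{tz-high}
T.~Tao, T.~Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields via the correspondence principle}, Anal. PDE \textbf{3} (2010), 1--20.

\bibitem{tz-low}
T.~Tao, T.~Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012), 121--188.

\end{thebibliography}

\end{document}
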